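\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gr}{\operatorname{gr}}

\title{The $sl(n)$ slice genus bound from saddles and unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{$sl(2)$ Khovanov homology and its perturbation}

Khovanov \cite{Khov} refined the Jones polynomial to a bigraded homology theory of links. Lee \cite{Lee} perturbed his differential. In her theory the quantum grading survives only as a filtration, and the homology of a knot has a basis of two canonical generators.

Rasmussen \cite{Ras} used this filtration to bound the \emph{slice genus} $g_*(K)$, the least genus of a smooth connected oriented surface in the $4$-ball with boundary $K$. He cut a cobordism into Morse moves and Reidemeister moves, gave a filtered map for each move, and followed Lee's generators through these maps.

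\subsection{$sl(n)$ Khovanov-Rozansky homology and its perturbations}

For $n\geq 2$, Khovanov and Rozansky \cite{KR} built an $sl(n)$ homology $HKh_n$ out of matrix factorizations with potential $x^{n+1}$. Gornik \cite{Gornik} found the analogue of Lee's perturbation. Lobb \cite{Lobb} and Wu \cite{Wu} then independently obtained analogues of Rasmussen's bound.

The main difficulty in both papers lies in the Reidemeister moves. Lobb writes down chain maps for moves I and II and computes their effect on generators. He avoids move III by rearranging the presentation of the surface. Wu establishes filtered direct sum decompositions for trivalent graphs and uses them to prove invariance of the perturbed theory under all the moves. Later treatments, such as \cite{LL} and \cite{MWW}, take as input the invariance of a perturbed or equivariant theory, as proved in \cite{Wu, Krasner, ETW}.

\subsection{Statement of results}

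Fix $n\geq 2$ and a monic polynomial $w\in\C[x]$ of degree $n+1$ whose derivative $w'$ has $n$ distinct roots. The perturbed homology $HKh_w(D)$ of a diagram $D$, recalled below, has a homological grading $i$ and an increasing quantum filtration $\F$. Put
\[ HKh_w^{i,j}(D)=\F^jHKh_w^i(D)/\F^{j-1}HKh_w^i(D). \]
We give a short proof of the main theorem of \cite{Lobb}.

\begin{theorem}[Lobb]\label{main}
Let $D$ be any diagram of a knot $K$, and let $j$ be the largest integer for which $HKh_w^{0,j}(D)\neq 0$. Then
\[ (n-1)(2g_*(K)-1)\geq -j. \]
\end{theorem}

It will follow from a stronger statement.

\begin{theorem}\label{cobordism}
Let $D$ and $D'$ be diagrams of knots joined by a smooth connected oriented cobordism of genus $g$. Then there is a linear isomorphism $HKh_w(D)\to HKh_w(D')$ taking $\F^j$ into $\F^{j+2(n-1)g}$ for every $j$.
\end{theorem}

Theorem \ref{cobordism} also shows that $HKh_w^{0,j}$ is a knot invariant, which is due to Wu, and it gives the two-sided bounds of \cite[Theorem 1.1]{LL}. These statements are known; our contribution is the proof.

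The idea is to replace each Reidemeister move $T\to T'$ by Morse moves. We create the closed diagram $\bar T\cup T'$, use saddles to exchange its copy of $T'$ with the copy of $T$ in our diagram, and discard the resulting $\bar T\cup T$. Both closed diagrams represent unlinks, and the perturbed homology of an unlink diagram can be read off from the unperturbed theory. Thus we never consider the perturbed complex of a Reidemeister tangle, nor rearrange the surface, nor find a basis for the homology of a graph with thick edges. Apart from the definitions, the only matrix computation is one identity between $2\times2$ matrices.

The closest earlier work is Lobb's own. In \cite[Section 4]{Lobb} he reduces two oriented Reidemeister moves to the others by means of handle moves. In \cite[Section 5]{Lobb} he treats a diagram of the three-component unlink by the collapse of a spectral sequence. Our argument takes these two devices far enough that no Reidemeister map is left to compute. The overall scheme is Rasmussen's, the idempotents and Lemma \ref{line} come from Gornik, and the Morse maps are versions of those in \cite{KR, Lobb}. That maps from $T$ to $T'$ should come from the homology of $\bar T\cup T'$ is a familiar duality in tangle homology (compare \cite{BN}). We have not found the exchange argument of Section \ref{reid} in the literature.

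\subsection{Matrix factorizations and trivalent graphs}\label{mf}

We use the conventions of \cite{Lobb}. Filtrations are increasing, exhaustive and bounded below, and $\gr$ denotes the associated graded object. A map \emph{has degree $d$} if it takes each $\F^j$ into $\F^{j+d}$. The shift $\{d\}$ raises degrees by $d$. Every variable has degree $2$.

Let $R$ be a polynomial ring over $\C$. For $a,b\in R$, with $b$ homogeneous of degree $\beta$, write $(a,b)$ for the factorization
\[ R\xrightarrow{\ a\ }R\{\beta-n-1\}\xrightarrow{\ b\ }R \]
of $ab$. Multiplication by either \emph{entry}, $a$ or $b$, is null-homotopic. We choose bases so that the two differentials of $(a_1,b_1)\otimes(a_2,b_2)$ are
\begin{equation}\label{koszul}
d_0=\begin{pmatrix}a_1&b_2\\a_2&-b_1\end{pmatrix},\qquad
d_1=\begin{pmatrix}b_1&b_2\\a_2&-a_1\end{pmatrix}.
\end{equation}

An arc running from an end labelled $x_j$ to an end labelled $x_i$ is assigned
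\[ L_{ij}=(\pi_{ij},\,x_i-x_j),\qquad \pi_{ij}=\frac{w(x_i)-w(x_j)}{x_i-x_j}. \]
Label the ends of an upward-pointing crossing $x_1,x_2$ along the top and $x_3,x_4$ along the bottom, so that its strands run from $x_3$ to $x_2$ and from $x_4$ to $x_1$. The crossing has an oriented resolution $\Gamma_0$ and a thick-edge resolution $\Gamma_1$, with
\[ C(\Gamma_0)=L_{13}\otimes L_{24},\qquad
C(\Gamma_1)=(u_1,\,x_1+x_2-x_3-x_4)\otimes(u_2,\,x_1x_2-x_3x_4)\{-1\}. \]
Here $p(s,t)$ is the polynomial with $p(x+y,xy)=w(x)+w(y)$, and
\begin{align*}
u_1&=\frac{p(x_1+x_2,x_1x_2)-p(x_3+x_4,x_1x_2)}{x_1+x_2-x_3-x_4},\\
u_2&=\frac{p(x_3+x_4,x_1x_2)-p(x_3+x_4,x_3x_4)}{x_1x_2-x_3x_4}.
\end{align*}
Both are factorizations of $W=w(x_1)+w(x_2)-w(x_3)-w(x_4)$, with differentials of degree $n+1$. The map $\chi_0:C(\Gamma_0)\to C(\Gamma_1)$ is given by the pair of matrices
\[ \begin{pmatrix}x_3-x_2&0\\ \gamma&1\end{pmatrix},\quad
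\begin{pmatrix}x_3&-x_2\\-1&1\end{pmatrix},\qquad
\gamma=\frac{u_1+x_3u_2-\pi_{24}}{x_1-x_3}, \]
and $\chi_1:C(\Gamma_1)\to C(\Gamma_0)$ is given by their adjugates. Both maps have degree $1$, and
\begin{equation}\label{chichi}
\chi_1\chi_0=x_3-x_2,\qquad \chi_0\chi_1=x_3-x_2.
\end{equation}

\subsection{The Khovanov cube}\label{cube}

By a \emph{diagram} we shall mean a finite set of pieces, each an arc or a signed crossing, with the outgoing ends glued bijectively to the incoming ends. The gluing points are the \emph{marks}, and each mark $m$ carries a variable $x_m$. Following strands divides a diagram into \emph{components}. An ordinary oriented link diagram, cut at finitely many points, is an example; we call such diagrams \emph{planar}. The construction below does not use planarity.

A resolution $\Gamma$ of $D$ is a choice of $\Gamma_0$ or $\Gamma_1$ at each crossing. Tensoring the factorizations of its pieces over the polynomial ring on the marks gives a $2$-periodic complex $C(\Gamma)$. Its homology $H(\Gamma)$ is a filtered module over that ring, and we ignore its $\Z/2$-grading. To positive and negative crossings we assign respectively
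\[ C(\Gamma_0)\{1-n\}\xrightarrow{\chi_0}C(\Gamma_1)\{-n\}
\qquad\text{and}\qquad
C(\Gamma_1)\{n\}\xrightarrow{\chi_1}C(\Gamma_0)\{n-1\}, \]
with $\Gamma_0$ in homological degree $0$. Tensoring over all the pieces gives a cube of $2$-periodic complexes. Replace each $C(\Gamma)$ by $H(\Gamma)$ and take the total complex. This is $CKh_w(D)$, and its homology is $HKh_w(D)$. The placement of marks is immaterial (Lemma \ref{marks}).

For example, a circle with one mark has complex $(w'(x),0)$. Its homology is $A\{1-n\}$, where
\[ A=\C[x]/(w'(x)). \]

Using $x^{n+1}$ in place of $w$ gives the graded objects $C_n(\Gamma)$, $H_n(\Gamma)$, $CKh_n(D)$ and $HKh_n(D)$ of Khovanov and Rozansky, with scalars extended to $\C$. All the matrices in that theory are the leading terms of those for $w$. We quote two facts about the \emph{unperturbed} theory from \cite[Sections 1, 7 and 8]{KR}. Both are also used in \cite{Lobb}.

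\begin{itemize}
\item[(KR1)] If $\Gamma$ is a resolution of a planar diagram, then the homology of $C_n(\Gamma)$ lies in only one of the two $\Z/2$-degrees.
\item[(KR2)] The two sides of a Reidemeister move have homotopy equivalent complexes, in the homotopy category of graded factorizations over the ring of boundary variables. Hence a Reidemeister move between planar diagrams induces a bigraded isomorphism on $HKh_n$ which commutes with the variables at marks outside the move.
\end{itemize}

We assume nothing about the perturbed theory beyond its definition.

\subsection{Method of attack}

Section \ref{homology} finds one generator of $HKh_w(D)$ for each root of $w'$, and computes $HKh_w$ for every planar diagram of an unlink. Section \ref{morse} gives maps for saddles and for the birth and death of such diagrams. Section \ref{reid} expresses every Reidemeister move in terms of these operations. Section \ref{slice} follows the generators through a cobordism and proves the theorems. The Appendix proves some routine facts about filtrations and marks.

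\section{Homology of a diagram}\label{homology}

\subsection{Generators}

\begin{lemma}\label{dots}
For every mark $m$, the polynomial $w'(x_m)$ acts as zero on each $H(\Gamma)$. Variables on the same component of $D$ act equally on $HKh_w(D)$. The same holds for the potential $x^{n+1}$.
\end{lemma}

\begin{proof}
On a single piece, before its ends are glued, we have $d^2=\sum\pm w(x_i)$. Differentiating shows that $\partial d/\partial x_i$ is a null-homotopy of $\pm w'(x_i)$. This proves the first claim.

The two ends of an arc act equally, because their difference is an entry. At a crossing, (\ref{chichi}) shows that the $\chi$ map running against the differential is, up to the signs of the cube, a null-homotopy of $x_3-x_2$ on $CKh_w(D)$. Also $x_1+x_2-x_3-x_4$ acts as zero for both resolutions, being an entry or a sum of entries. So $x_3=x_2$ and $x_4=x_1$ on $HKh_w(D)$.
\end{proof}

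Since $w'$ has simple roots, the variables are simultaneously diagonalizable on $CKh_w(D)$. A \emph{state} $\phi$ assigns a root of $w'$ to each mark. The projection onto the corresponding joint eigenspace is
\[ Q_\phi=\prod_m q_{\phi(m)}(x_m),\qquad\text{where}\quad q_\xi(x)=\frac{w'(x)}{w''(\xi)(x-\xi)}. \]
We have $\sum_\phi Q_\phi=1$. By Lemma \ref{dots}, $Q_\phi$ vanishes on $HKh_w(D)$ unless $\phi$ is constant on each component. Write $Q_\xi$ for the projection belonging to the constant state $\xi$.

\begin{lemma}\label{line}
For every diagram $D$ and every root $\xi$ of $w'$, the space $Q_\xi HKh_w(D)$ is one-dimensional and lies in homological degree $0$.
\end{lemma}

\begin{proof}
Differentiating $p(x+y,xy)=w(x)+w(y)$ in $x$ and in $y$ and subtracting gives $(y-x)\,\partial_tp(x+y,xy)=w'(x)-w'(y)$. Hence
\[ u_2(\xi,\xi,\xi,\xi)=\partial_tp(2\xi,\xi^2)=-w''(\xi)\neq0. \]
If $\Gamma$ has a thick edge, then its entry $u_2$ acts on $Q_\xi H(\Gamma)$ both as zero and as this scalar. So $Q_\xi H(\Gamma)=0$.

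Only the oriented resolution remains. It lies in homological degree $0$ and consists of circles, say $l$ of them. By Lemma \ref{marks} its homology is a shift of $A^{\otimes l}$, in which the image of $Q_\xi$ is the line spanned by $q_\xi^{\otimes l}$. Thus the whole complex $Q_\xi CKh_w(D)$ is one-dimensional.
\end{proof}

Choose a generator $\alpha_\xi(D)$ of this line. If $D$ has one component then only constant states contribute, so the $n$ classes $\alpha_\xi(D)$ form a basis of $HKh_w(D)$.

\subsection{Diagrams of unlinks}

\begin{proposition}\label{unlink}
Let $U$ be a planar diagram of the $k$-component unlink, and choose one variable $x_1,\dots,x_k$ on each component. Then, as filtered $\C[x_1,\dots,x_k]$-modules,
\[ HKh_w(U)\cong A^{\otimes k}\{k(1-n)\}. \]
\end{proposition}

\begin{proof}
First we claim that $HKh_n(U)$ lies in homological degree $0$ and is isomorphic, as a graded module, to
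\[ \C[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n)\,\{k(1-n)\}. \]
This is clear if $U$ has no crossings. By (KR2) it is preserved by Reidemeister moves, since Lemma \ref{dots} lets us compute each $x_i$ at a mark outside the move.

Now $\gr C(\Gamma)=C_n(\Gamma)$ for each resolution $\Gamma$ of $U$. By (KR1) and Lemma \ref{filtered}(i), $\gr H(\Gamma)=H_n(\Gamma)$, compatibly with the $\chi$ maps and the variables. So $\gr CKh_w(U)=CKh_n(U)$. The homology of this complex lies in one homological degree, so a second use of Lemma \ref{filtered}(i) gives an isomorphism of graded modules $\gr HKh_w(U)\cong HKh_n(U)$.

Lift the generator of $HKh_n(U)$ to $v\in\F^{k(1-n)}HKh_w(U)$. By Lemma \ref{dots}, $a\mapsto av$ is a well-defined module map $A^{\otimes k}\{k(1-n)\}\to HKh_w(U)$ of degree $0$. It is an isomorphism on associated graded spaces, and hence an isomorphism of filtered modules.
\end{proof}

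This is our only use of (KR1) and (KR2). We shall need the proposition only for diagrams with at most six crossings.

\section{Morse moves}\label{morse}

From now on a \emph{move} is one of the following operations on diagrams. Each has an \emph{Euler number} $e$.

\begin{itemize}
\item A \emph{birth} $D\to D\sqcup U$ or a \emph{death} $D\sqcup U\to D$, where $U$ is any planar diagram of a $k$-component unlink. Here $e=k$.
\item A \emph{saddle}, which replaces two distinct arcs $L_{13}$, $L_{24}$ by $L_{14}$, $L_{23}$. Here $e=-1$. The result need not be planar.
\item The insertion or removal of a mark. Here $e=0$.
\end{itemize}

\begin{proposition}\label{maps}
For each move $D\to D'$ there is a linear map $f:HKh_w(D)\to HKh_w(D')$ such that
\begin{itemize}
\item[(a)] $f$ has degree $(1-n)e$;
\item[(b)] $f$ commutes with $x_m$ for every mark $m$ common to $D$ and $D'$;
\item[(c)] $Q_\xi f(\alpha_\xi(D))\neq0$ for every root $\xi$ of $w'$.
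\end{itemize}
\end{proposition}

For a change of marks we take the isomorphism of Lemma \ref{marks}. The other cases are proved in the next two subsections.

\subsection{Births and deaths}

Apply Lemma \ref{filtered}(ii), first to the resolutions and then to the cube. Together with Proposition \ref{unlink}, it gives an identification of filtered modules
\[ HKh_w(D\sqcup U)=HKh_w(D)\otimes A^{\otimes k}\{k(1-n)\}. \]
Under it we may take $\alpha_\xi(D\sqcup U)=\alpha_\xi(D)\otimes q_\xi^{\otimes k}$.

For a birth put $f(z)=z\otimes1$. For a death put $f=\mathrm{id}\otimes\epsilon^{\otimes k}$, where $\epsilon:A\to\C$ extracts the coefficient of $x^{n-1}$ in the basis $1,x,\dots,x^{n-1}$. Both maps have degree $k(1-n)$ and commute with the variables of $D$. Property (c) holds because
\[ Q_\xi(\alpha_\xi(D)\otimes1)=\alpha_\xi(D)\otimes q_\xi^{\otimes k}
\qquad\text{and}\qquad
\epsilon(q_\xi)=\frac{n+1}{w''(\xi)}\neq0. \]

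\subsection{Saddles}

Let $P=L_{13}\otimes L_{24}$ and $P'=L_{14}\otimes L_{23}$, with differentials $d_i$ and $d_i'$ as in (\ref{koszul}). Each has even part $R\oplus R\{2-2n\}$ and odd part $R\{1-n\}^{\oplus2}$. For $i=1,2$ let
\[ \rho_i=\frac{\pi_{i3}-\pi_{i4}}{x_3-x_4}. \]
This is the second divided difference of $w$ in $x_i,x_3,x_4$. It is a symmetric polynomial in these three variables, it has quantum degree $2n-2$, and its value at $(\xi,\xi,\xi)$ is $w''(\xi)/2$. Define $\sigma:P\to P'$, reversing parity, by
\[ S_0=\begin{pmatrix}\rho_1&1\\-\rho_2&1\end{pmatrix}\ \text{on the even part},\qquad
S_1=\begin{pmatrix}1&-1\\ \rho_2&\rho_1\end{pmatrix}\ \text{on the odd part}. \]
The shifts show that $\sigma$ has degree $n-1$. The equation $S_1d_0=d_1'S_0$ reads
\[ \begin{pmatrix}1&-1\\ \rho_2&\rho_1\end{pmatrix}
\begin{pmatrix}\pi_{13}&x_2-x_4\\ \pi_{24}&x_3-x_1\end{pmatrix}
=\begin{pmatrix}x_1-x_4&x_2-x_3\\ \pi_{23}&-\pi_{14}\end{pmatrix}
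\begin{pmatrix}\rho_1&1\\-\rho_2&1\end{pmatrix}. \]
The upper right entries agree at sight, and the lower left entries agree by the definition of $\rho_i$. The diagonal entries agree because, by symmetry,
\[ (x_i-x_4)\rho_i=\pi_{i3}-\pi_{34},\qquad (x_i-x_3)\rho_i=\pi_{i4}-\pi_{34}. \]
Multiplying the equation by $d_0'$ on the left and $d_1$ on the right, and cancelling $W$, gives $d_0'S_1=S_0d_1$. So $\sigma$ commutes with the differentials.

Write the two arcs as the last tensor factor of each $C(\Gamma)$. Then $\mathrm{id}\otimes\sigma$ commutes with the differentials, the $\chi$ maps and all the variables. It therefore induces a map $f$ satisfying (a) and (b).

Exchanging $x_3$ and $x_4$ exchanges $P$ and $P'$ and fixes $\rho_1$ and $\rho_2$. So the same matrices define a map $f'$ in the opposite direction. Since $S_0S_1=S_1S_0=(\rho_1+\rho_2)\,\mathrm{id}$, we get
\[ f'f(\alpha_\xi(D))=w''(\xi)\,\alpha_\xi(D)\neq0. \]
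Hence $Q_\xi f(\alpha_\xi(D))=f(\alpha_\xi(D))\neq0$. This completes the proof of Proposition \ref{maps}.

\section{Reidemeister moves}\label{reid}

In a sequence of moves, a mark keeps its name for as long as it exists, and new marks receive new names. Consider the equivalence relation on marks generated by lying on the same component of some diagram in the sequence. We call equivalent marks \emph{joined}, and we call the sequence \emph{connected} if all its marks are joined. Note that the four ends involved in a saddle are always joined.

\begin{proposition}\label{exchange}
Suppose that the planar diagrams $D$ and $D'$ differ by a Reidemeister move, of any type and with any orientations. Then there is a sequence of moves from $D$ to $D'$ with total Euler number $0$. In this sequence every mark is joined to a mark of $D$, and each component of $D$ is joined to the corresponding component of $D'$.
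\end{proposition}

\begin{proof}
Write $D=X\cup T$ and $D'=X\cup T'$, where $T$ and $T'$ are the two sides of the move, drawn in a disc, and $X$ lies outside the disc. Both $T$ and $T'$ consist of $k$ strands, where $k$ is $1$, $2$ or $3$.

Reflect $T$ in the boundary circle of the disc, keep the same strand on top at each crossing, and reverse all orientations. This gives a tangle diagram $\bar T$ outside the disc. The strands of $T$ can be placed at different heights, and so can the $k$ components of $\bar T\cup T$. Each of these components is a circle with at most two kinks. So $\bar T\cup T$ is a planar diagram of the $k$-component unlink. So too is $\bar T\cup T'$, which differs from it by a Reidemeister move.

Mark $X\cup T$ and $\bar T\cup T'$ so that in each the inner tangle is attached to the outer one by $2k$ arcs. The $i$th arcs of the two diagrams both point into the disc or both point out of it, so a saddle between them exchanges their outer ends. Performing all $2k$ of these saddles gives the middle step of the sequence
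\begin{align*}
X\cup T&\ \xrightarrow{\ \text{birth}\ }\ (X\cup T)\sqcup(\bar T\cup T')\\
&\ \xrightarrow{\ 2k\text{ saddles}\ }\ (X\cup T')\sqcup(\bar T\cup T)
\ \xrightarrow{\ \text{death}\ }\ X\cup T'.
\end{align*}
The total Euler number is $k-2k+k=0$.

Every component of $\bar T\cup T'$ contains one of the $2k$ arcs, so a saddle joins it to $D$. Every component of $D$ contains a mark of $X$, and that mark survives to the corresponding component of $D'$.
\end{proof}

\begin{corollary}\label{movie}
Let $\Sigma\subset[0,1]\times\mathbb{R}^3$ be a smooth connected oriented cobordism between links with planar diagrams $D$ and $D'$. Then there is a connected sequence of moves from $D$ to $D'$ with total Euler number $\chi(\Sigma)$.
\end{corollary}

\begin{proof}
As usual \cite{CS}, present $\Sigma$ as a finite sequence of planar isotopies, Reidemeister moves and oriented $0$-, $1$- and $2$-handle attachments, starting at $D$ and ending at $D'$. Planar isotopies do not change a diagram in our sense. After inserting marks, the handle attachments are births, saddles and deaths, and their Euler numbers sum to $\chi(\Sigma)$. Replace each Reidemeister move using Proposition \ref{exchange}.

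Every mark is now joined to a component of one of the diagrams in the presentation. Two such components are joined whenever they bound the same connected piece of one elementary cobordism. As $\Sigma$ is connected, all marks are joined.
\end{proof}

\section{Computation for a slice surface}\label{slice}

\subsection{The image of a generator}

\begin{proposition}\label{image}
Let $D_0\to D_1\to\dots\to D_N$ be a connected sequence of moves with $D_0$ non-empty, and let $\Phi=f_N\cdots f_1$ be the composite of the maps of Proposition \ref{maps}. Then $\Phi(\alpha_\xi(D_0))$ is a non-zero multiple of $\alpha_\xi(D_N)$ for every root $\xi$.
\end{proposition}

\begin{proof}
Insert $1=\sum_\phi Q_\phi$ after each map:
\[ \Phi(\alpha_\xi(D_0))=\sum_{\phi_1,\dots,\phi_N}Q_{\phi_N}f_N\cdots Q_{\phi_1}f_1(\alpha_\xi(D_0)). \]
Let $\phi_0$ be the constant state $\xi$. In a non-zero term, each $\phi_i$ is constant on the components of $D_i$. By (b), $\phi_{i-1}$ and $\phi_i$ also agree on their common marks. So joined marks receive the same root, and connectedness forces every $\phi_i$ to be the constant state $\xi$.

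This leaves the single term $Q_\xi f_N\cdots Q_\xi f_1(\alpha_\xi(D_0))$. By (c) and Lemma \ref{line}, each $Q_\xi f_i$ takes $\alpha_\xi(D_{i-1})$ to a non-zero multiple of $\alpha_\xi(D_i)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{cobordism}]
The cobordism has Euler characteristic $-2g$. Take the sequence of moves from Corollary \ref{movie}. By (a), its map $\Phi$ has degree $2(n-1)g$. By Proposition \ref{image}, $\Phi$ takes the basis $\{\alpha_\xi(D)\}$ to non-zero multiples of the basis $\{\alpha_\xi(D')\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Puncturing a minimal slice surface gives a connected cobordism of genus $g_*(K)$ from $K$ to the unknot. Theorem \ref{cobordism}, with the crossingless circle as $D'$, gives a surjection
\[ \Phi:HKh_w(D)\to A\{1-n\} \]
of degree $2(n-1)g_*(K)$. The space $HKh_w(D)$ is finite-dimensional and lies in homological degree $0$, so by the choice of $j$ it equals $\F^jHKh_w(D)$. The element $x^{n-1}\in A\{1-n\}$ has filtration level exactly $n-1$. Hence
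\[ n-1\leq j+2(n-1)g_*(K), \]
which is the required inequality.
\end{proof}

More generally, let $j_1(D)\leq\dots\leq j_n(D)$ be the degrees of $\gr HKh_w(D)$, listed with multiplicity. Applying Theorem \ref{cobordism} to a cobordism and to its reverse gives
\[ |j_r(D)-j_r(D')|\leq2(n-1)g\qquad(1\leq r\leq n). \]
Taking the cobordism to be an isotopy shows that each $j_r$ is a knot invariant.

\subsection{Positive knots}

As in \cite{Ras, Lobb}, the bound is sharp for positive knots. Let $D$ have $c$ crossings, all positive, and $l$ Seifert circles. Then
\[ CKh_w^0(D)=A^{\otimes l}\{(1-n)(l+c)\}, \]
whose top degree is $(n-1)(l-c)$. So $j\leq(n-1)(l-c)$, and Theorem \ref{main} gives $2g_*(K)\geq c-l+1$. Seifert's algorithm produces a surface attaining this value. For the $(a,b)$ torus knot we may take $l=a$ and $c=(a-1)b$. This gives $g_*=(a-1)(b-1)/2$, which is Milnor's conjecture, first proved in \cite{KM}.

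\section{Appendix}

Both lemmas below are standard; we include proofs for completeness.

\subsection{Filtered complexes}

\begin{lemma}\label{filtered}
Let $C$ and $C'$ be filtered complexes of vector spaces, graded by $\Z$ or $\Z/2$, whose differentials have a fixed filtered degree.
\begin{itemize}
\item[(i)] If $H(\gr C)$ lies in a single homological degree, then taking leading terms of cycles gives an isomorphism $\gr H(C)\cong H(\gr C)$. It is natural for filtered chain maps between such complexes.
\item[(ii)] The K\"unneth isomorphism $H(C)\otimes H(C')\cong H(C\otimes C')$ is an isomorphism of filtered spaces.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The spectral sequence of the filtration converges, because the filtration is exhaustive and bounded below. Each of its differentials changes the homological degree by one, so all of them vanish from the page $H(\gr C)$ onwards.

(ii) Choose a basis of $C$ adapted both to the filtration and to the flag $\operatorname{im}d\subset\ker d\subset C$. It gives chain maps $H(C)\to C\to H(C)$ of degree $0$ which induce the identity on homology. Tensoring with the corresponding maps for $C'$ shows that the K\"unneth isomorphism and its inverse both have degree $0$.
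\end{proof}

\subsection{Removal of marks}

\begin{lemma}\label{marks}
Suppose that $D'$ is obtained from $D$ by shrinking to a point an arc whose ends are distinct marks, with variables $x$ and $y$. Then there are filtered isomorphisms $H(\Gamma)\cong H(\Gamma')$ between corresponding resolutions, commuting with the $\chi$ maps and all the variables, where $x=y$ on $\Gamma'$. In particular $HKh_w(D)\cong HKh_w(D')$ as filtered modules.
\end{lemma}

\begin{proof}
Write the arc as the first tensor factor, and let $M$ be the product of the other factors. Then $C(\Gamma)=M\oplus M\{1-n\}$ and $C(\Gamma')=M/(x-y)M$. Project to the first summand and reduce modulo $x-y$. This chain map commutes with the $\chi$ maps and the variables, and it takes each $\F^j$ onto $\F^j$.

Its kernel is $(x-y)M\oplus M\{1-n\}$. Division by $x-y$, as a map from the first summand to the second, is a contracting homotopy $h$ of the kernel, of degree $-(n+1)$. So we obtain an isomorphism on homology. If $z\in\F^jC(\Gamma)$ lifts a cycle, then $z-h(dz)$ is a cycle in $\F^jC(\Gamma)$ with the same image. Hence the inverse isomorphism also has degree $0$.
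\end{proof}

\end{document}
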